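\documentclass[a4paper]{amsart}

\usepackage{amssymb,mathrsfs,tikz}
\usetikzlibrary{cd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\idx}{index}
\newcommand{\Gr}{\operatorname{K}_0^{\text{split}}}
\newcommand{\Tb}{\overline{T}}

\title[Mutation of the higher index]{A short proof of tropical coefficient dynamics for the higher index}
\author{Claude}
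\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Oppermann--Thomas mutation rule for the index in a $(d+2)$-angulated category. It needs neither the Calabi-Yau property nor the absence of loops.
\end{abstract}

\maketitle

\section{Introduction}

The $g$-vectors of a cluster algebra change by a piecewise linear rule when the initial seed is mutated. This rule is a tropical form of the coefficient dynamics of \cite{FZ}. Dehy and Keller \cite{DK} established its categorical counterpart, which concerns the index of a rigid object in a 2-Calabi-Yau triangulated category.

Oppermann and Thomas introduced cluster tilting objects in $(d+2)$-angulated categories in \cite{OT1}, and in \cite{OT2} they extended the rule to all odd $d$. The purpose of this note is to give a simpler proof of their theorem, directly from the axioms.

Let $\mathscr C$ be a $(d+2)$-angulated category, linear over a field, with finite dimensional morphism spaces and split idempotents. If $T$ is cluster tilting, then each object $X$ has a \emph{$T$-resolution}, by which we mean a $(d+2)$-angle
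\begin{equation}\label{eq.res}
T_d \xrightarrow{\partial_d} T_{d-1} \to \cdots \xrightarrow{\partial_1} T_0 \xrightarrow{\varepsilon} X \to \Sigma T_d
\end{equation}
with all $T_i\in\add T$. The \emph{index} of $X$ is the element $\idx_T(X)=\sum_{i=0}^d(-1)^i[T_i]$ of the split Grothendieck group $\Gr(\add T)$.

\begin{theorem}\label{thm.main}
Let $T=\Tb\oplus E$ and $T^*=\Tb\oplus E^*$ be cluster tilting objects of $\mathscr C$, where $E$ and $E^*$ are non-isomorphic indecomposables outside $\add\Tb$.
\begin{itemize}
\item There exist exchange $(d+2)$-angles
\begin{gather}
E^*\to \Tb_d\to\cdots\to\Tb_1\xrightarrow{f} E\to\Sigma E^*, \label{eq.right}\\
E\xrightarrow{g} \Tb^1\to\cdots\to\Tb^d\to E^*\to\Sigma E, \label{eq.left}
\end{gather}
with all $\Tb_i,\Tb^i\in\add\Tb$, in which $f$ is a right and $g$ a left $\Tb$-approximation.
\item Suppose that $d$ is odd and $X$ is rigid, and let $c$ be the coefficient of $[E]$ in $\idx_T(X)$. Then $\idx_T(X)$ becomes $\idx_{T^*}(X)$ under the substitution
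\[
[E]\longmapsto
\begin{cases}
-[E^*]-\sum_{i=1}^d(-1)^i[\Tb_i] & \text{if } c\geq 0,\\[2pt]
-[E^*]-\sum_{i=1}^d(-1)^i[\Tb^i] & \text{if } c\leq 0.
\end{cases}
\]
\end{itemize}
\end{theorem}

This contains \cite[Theorem~1]{OT2}, where one assumes in addition that $\mathscr C$ is 2-Calabi-Yau and that the quiver of $T$ has no loop at $E$.

The only earlier proof we know for $d>1$ is that of \cite{OT2}. It constructs the exchange angles first. Comparing a minimal resolution with one of them then excludes $E$ from the middle terms, and this is where loops must be forbidden. Next, a $T^*$-resolution of $X$ is built by two successive mapping cones, one for each exchange angle, and its terms are counted. That route also yields results which we do not reprove, such as a formula for non-rigid objects and the fact that a rigid replacement for $E$ gives a cluster tilting object.

We proceed in the opposite order. A single exact sequence locates $E$ in the minimal resolution of any rigid object, with no reference to exchange angles. The first exchange angle is then the case $X=\Sigma E^*$, and the second follows by swapping $T$ and $T^*$. The two halves of the substitution rule turn out to be one identity, applied to \eqref{eq.res} and to its rotation. That identity has nothing to do with mutation and takes one mapping cone to prove. The same cone shows that the index is well defined, so uniqueness of minimal angles is not needed either.

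In Section~\ref{sect.angles} we list the properties of $(d+2)$-angles that we use.

In Section~\ref{sect.mutation} we locate $E$ in minimal resolutions and obtain the exchange angles.

In Section~\ref{sect.index} we prove the substitution rule. A small example in Section~\ref{sect.example} shows the role of the parity of $d$.

\section{$(d+2)$-angulated categories}\label{sect.angles}

We keep the hypotheses on $\mathscr C$ from the introduction, and allow any $d\geq1$. Thus $\mathscr C$ is Krull-Schmidt. A morphism is \emph{radical} if none of its components between indecomposable summands is invertible; the radical morphisms form an ideal.

We write ``angle'' for ``distinguished $(d+2)$-angle''. The following axioms and basic facts from \cite[Definition~2.1 and Proposition~2.5]{GKO} are all that the proof takes from the literature.
\begin{itemize}
\item The class of angles contains the trivial ones $A\xrightarrow{1}A\to0\to\cdots\to0\to\Sigma A$. It is closed under isomorphisms, direct sums, direct summands, and rotation in both directions. (Rotation introduces a sign, which will not matter.)
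\item The functors $\Hom(A,-)$ and $\Hom(-,A)$ take angles to long exact sequences.
\item Given angles $A_0\to\cdots\to A_{d+1}\to\Sigma A_0$ and $B_0\to\cdots\to B_{d+1}\to\Sigma B_0$, maps $\varphi_0\colon A_0\to B_0$ and $\varphi_1\colon A_1\to B_1$ forming a commutative square extend to a morphism of angles whose mapping cone
\[ B_0\oplus A_1\to B_1\oplus A_2\to\cdots\to B_{d+1}\oplus\Sigma A_0\to\Sigma B_0\oplus\Sigma A_1 \]
is an angle. The component $A_1\to B_1$ of its first map is $\varphi_1$.
\end{itemize}

\begin{observation}\label{obs.cancel}
If a map $A\oplus B\to A'\oplus B'$ in an angle has an invertible component $A\to A'$, then $A$ and $A'$ can be cancelled, leaving an angle. Indeed, automorphisms of the source and target make the map diagonal. As consecutive maps compose to zero, $A\to A'$ then splits off as a rotated trivial angle.
\end{observation}

\section{Mutation of cluster tilting objects}\label{sect.mutation}

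\begin{definition}[\cite{OT1}]
An object $X$ is \emph{rigid} if $\Hom(X,\Sigma X)=0$. A rigid object $T$ is \emph{cluster tilting} if every object has a $T$-resolution \eqref{eq.res}.
\end{definition}

Call \eqref{eq.res} \emph{minimal} if all the $\partial_i$ are radical. Repeated cancellation makes any resolution minimal. We denote by $\eta\colon\Sigma^{-1}X\to T_d$ the map obtained from \eqref{eq.res} by rotation. Since $\Hom(T,\Sigma T_d)=0$, every map from an object of $\add T$ to $X$ factors through $\varepsilon$.

Our first lemma goes back to \cite{DK} for $d=1$. In general it is \cite[Lemma~35]{OT2}, and we include the argument given there.

\begin{lemma}\label{lem.ends}
In a minimal $T$-resolution of a rigid object $X$, every map $T_d\to T_0$ is radical. Hence $T_0$ and $T_d$ share no indecomposable summand.
\end{lemma}

\begin{proof}
Let $u\colon T_d\to T_0$. Rigidity gives $\varepsilon u\eta=0$, so $\varepsilon u=v\partial_d$ for some $v\colon T_{d-1}\to X$. Write $v=\varepsilon w$. Then $u-w\partial_d$ is killed by $\varepsilon$, so it factors through $\partial_1$. As $\partial_d$ and $\partial_1$ are radical, so is $u$.
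\end{proof}

\begin{notation}\label{not.mut}
Let $T=\Tb\oplus E$ and $T^*=\Tb\oplus E^*$ be as in Theorem~\ref{thm.main}. We set
\[ F=\Hom(-,\Sigma E^*),\qquad N=F(E),\qquad J=\operatorname{rad}\End(E), \]
and view $N$ as a right $\End(E)$-module.
\end{notation}

We have $F(\Tb)=0$ because $T^*$ is rigid. On the other hand $N\neq0$. For otherwise the map $\varepsilon$ in a $T$-resolution of $\Sigma E^*$ would vanish, making $\eta\colon E^*\to T_d$ a split monomorphism, whereas $E^*\notin\add T$.

\begin{proposition}\label{prop.location}
In a minimal $T$-resolution of a rigid object, either all of $T_1,\dots,T_d$ lie in $\add\Tb$, or all of $T_0,\dots,T_{d-1}$ do.
\end{proposition}

\begin{proof}
Let $a_i$ be the multiplicity of $E$ in $T_i$. Then $F(T_i)=N^{a_i}$, and $F(\partial_i)$ is right multiplication by a matrix with entries in $J$. Put $S=\{s\in N\mid sJ=0\}$. For $0<i<d$, exactness at $F(T_i)$ gives
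\begin{equation}\label{eq.sandwich}
S^{a_i}\ \subseteq\ \Ker F(\partial_{i+1})\ =\ \Img F(\partial_i)\ \subseteq\ (NJ)^{a_i}.
\end{equation}
Since $J$ is nilpotent and $N\neq0$, we have $S\neq0$ and $NJ\neq N$. So if $a_i>0$, the space in the middle of \eqref{eq.sandwich} is a non-zero proper subspace of $N^{a_i}$. Then $F(\partial_i)$ and $F(\partial_{i+1})$ are both non-zero, whence $a_{i-1}>0$ and $a_{i+1}>0$.

Thus if $E$ occurs in one of $T_1,\dots,T_{d-1}$, it occurs in every term. By Lemma~\ref{lem.ends} it is missing from $T_0$ or from $T_d$, and the claim follows.
\end{proof}

\begin{corollary}\label{cor.exchange}
The exchange angles \eqref{eq.right} and \eqref{eq.left} exist.
\end{corollary}

\begin{proof}
Take a minimal $T$-resolution of the rigid object $\Sigma E^*$. A summand of $T_0$ lying in $\add\Tb$ is killed by $\varepsilon$, so its inclusion factors through the radical map $\partial_1$, and it must be zero. Hence $T_0=E^n$, with $n\geq1$ because $\varepsilon\neq0$ as above. By Proposition~\ref{prop.location}, the terms $T_1,\dots,T_d$ lie in $\add\Tb$.

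Now $F(T_1)=0$, so $F(\varepsilon)\colon\End(\Sigma E^*)\to N^n$ is a surjection of left modules over the local ring $\End(\Sigma E^*)$. A non-zero cyclic module over a local ring is indecomposable, so $n=1$. Rotating the resolution gives \eqref{eq.right}.

Our hypotheses are symmetric in $T$ and $T^*$, and interchanging them gives \eqref{eq.left}. The approximation properties of $f$ and $g$ follow from $\Hom(\Tb,\Sigma E^*)=0$ and $\Hom(\Sigma^{-1}E^*,\Tb)=0$, respectively.
\end{proof}

\begin{remark}
The functor $F$ has been used before. In the proof of \cite[Theorem~27]{OT2} it is applied to the resolution of $\Sigma E^*$, together with Nakayama's lemma (the second inclusion in \eqref{eq.sandwich}) and the argument for $n=1$ above. Reid \cite[Section~4]{R} uses it to compute the coefficient of $[E]$ in an index, assuming that exchange angles are given and that $\dim N=1$. What we add is the two-sided estimate \eqref{eq.sandwich} for an arbitrary minimal resolution.

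If there is no loop at $E$, then every element of $J$ factors through $\add\Tb$, so $NJ=0$ and $S=N$. In that case \eqref{eq.sandwich} forces $a_i=0$ for $0<i<d$ even when $X$ is not rigid. This recovers part~(5) of \cite[Theorem~27]{OT2}.
\end{remark}

\section{The index}\label{sect.index}

Until the proof of Theorem~\ref{thm.main}, the object $T$ may be any cluster tilting object.

\begin{lemma}\label{lem.cone}
Let $V_d\to\cdots\to V_1\to Y\to Z\to\Sigma V_d$ be an angle with all $V_i\in\add T$, and let $Q_d\to\cdots\to Q_0\to Y\to\Sigma Q_d$ be a $T$-resolution. Then $Z$ has a $T$-resolution
\[ Q_d\oplus V_d\to\cdots\to Q_1\oplus V_1\to Q_0\to Z\to\Sigma(Q_d\oplus V_d). \]
\end{lemma}

\begin{proof}
The map $V_1\to Y$ factors through $Q_0\to Y$. After rotating both angles, we therefore have a commutative square
\[ \begin{tikzcd}[column sep=small]
V_1 \ar[r]\ar[d] & Y \ar[r]\ar[d,equal] & Z \ar[r] & \Sigma V_d \ar[r] & \cdots \ar[r] & \Sigma V_1\\
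Q_0 \ar[r] & Y \ar[r] & \Sigma Q_d \ar[r] & \Sigma Q_{d-1} \ar[r] & \cdots \ar[r] & \Sigma Q_0.
\end{tikzcd} \]
The mapping cone axiom gives an angle
\[ Q_0\oplus Y\to Y\oplus Z\to\Sigma(Q_d\oplus V_d)\to\cdots\to\Sigma(Q_1\oplus V_1)\to\Sigma(Q_0\oplus Y). \]
Cancel the identity of $Y$ by Observation~\ref{obs.cancel}, and rotate.
\end{proof}

\begin{corollary}\label{cor.additive}
The index does not depend on the choice of resolution. For an angle as in Lemma~\ref{lem.cone},
\begin{equation}\label{eq.additive}
\idx_T(Z)=\idx_T(Y)+\sum_{i=1}^d(-1)^i[V_i].
\end{equation}
\end{corollary}

\begin{proof}
Let $P_\bullet$ and $Q_\bullet$ be two $T$-resolutions of $Y$. Apply the lemma to a rotation of the first, with $V_i=P_{i-1}$ and $Z=\Sigma P_d$. The resulting map $Q_0\to\Sigma P_d$ vanishes by rigidity. So $\Hom(T,-)$ takes
\[ 0\to P_d\to Q_d\oplus P_{d-1}\to\cdots\to Q_1\oplus P_0\to Q_0\to0 \]
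to an exact sequence of projective $\End(T)$-modules, which splits. Hence $\sum(-1)^i[P_i]=\sum(-1)^i[Q_i]$. Formula \eqref{eq.additive} can now be read off from the lemma.
\end{proof}

In particular the index is additive on direct sums. For $P\in\add T$, rotations of the trivial angle give $\idx_T(P)=[P]$ and $\idx_T(\Sigma P)=(-1)^d[P]$.

The index in this setting is due to J{\o}rgensen \cite{J}, who showed that it is well defined. When $\mathscr C$ is a $d$-cluster tilting subcategory of a suitable triangulated category, \eqref{eq.additive} is a special case of his additivity theorem \cite[Theorem~C]{J}. Cancelling an identity in a mapping cone is a standard device; see \cite{BT,LZ}, and the two cones in the proof of \cite[Theorem~27]{OT2}.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The first assertion is Corollary~\ref{cor.exchange}. For the second, note that any angles \eqref{eq.right} and \eqref{eq.left} are $T^*$-resolutions of $E$ and of $\Sigma E$, respectively. As $d$ is odd,
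\begin{align*}
\idx_{T^*}(E)&=-[E^*]-\sum_{i=1}^d(-1)^i[\Tb_i],\\
-\idx_{T^*}(\Sigma E)&=-[E^*]-\sum_{i=1}^d(-1)^i[\Tb^i].
\end{align*}
These are the two expressions to be substituted for $[E]$. Choose a minimal $T$-resolution \eqref{eq.res} of $X$. Proposition~\ref{prop.location} leaves two cases, and in each we apply \eqref{eq.additive} with $T^*$ in place of $T$.

Suppose that $T_1,\dots,T_d\in\add\Tb$. Then $c\geq0$ and $T_0=U\oplus E^{c}$ with $U\in\add\Tb$. Taking $Y=T_0$, $Z=X$ and $V_i=T_i$, we get
\begin{align*}
\idx_{T^*}(X)&=\idx_{T^*}(T_0)+\sum_{i=1}^d(-1)^i[T_i]\\
&=\idx_T(X)-c[E]+c\idx_{T^*}(E).
\end{align*}

Suppose that $T_0,\dots,T_{d-1}\in\add\Tb$. Then $c\leq0$ and $T_d=U\oplus E^{|c|}$ with $U\in\add\Tb$. Rotate \eqref{eq.res} once, and take $Y=X$, $Z=\Sigma T_d$ and $V_i=T_{i-1}$. Since $\idx_{T^*}(\Sigma U)=-[U]$, we get
\begin{align*}
\idx_{T^*}(X)&=\idx_{T^*}(\Sigma T_d)+\sum_{i=0}^{d-1}(-1)^i[T_i]\\
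&=\idx_T(X)-c[E]-c\idx_{T^*}(\Sigma E).
\end{align*}

If $c>0$ we must be in the first case, and if $c<0$ in the second. If $c=0$, both formulas say that the index is unchanged.
\end{proof}

\section{An example in $\mathscr C^d_2$}\label{sect.example}

\begin{example}
Consider the higher cluster category $\mathscr C^d_2$ of type $A_2$ from \cite[Section~6]{OT1}. Its indecomposables can be labelled $O_j$, for $j\in\mathbb Z/(2d+3)$, so that $\Sigma O_j=O_{j+d+2}$ and there are angles
\[ O_j\to O_{j+1}\to\cdots\to O_{j+d+1}\to\Sigma O_j. \]
The sum of any $d+1$ consecutive objects is cluster tilting. Take $\Tb=O_1\oplus\cdots\oplus O_d$, $E=O_0$ and $E^*=O_{d+1}$. Then $\Sigma E^*=E$, and the exchange angles have $\Tb_i=0$ and $\Tb^i=O_i$.

The rigid objects $E$ and $\Sigma E$ realize the two alternatives of Proposition~\ref{prop.location}. Their indices are
\begin{align*}
\idx_T(E)&=[E], & \idx_{T^*}(E)&=(-1)^d[E^*],\\
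\idx_T(\Sigma E)&=(-1)^d[E], & \idx_{T^*}(\Sigma E)&=\sum_{i=0}^d(-1)^i[O_{d+1-i}].
\end{align*}
For odd $d$, the sign of the coefficient of $[E]$ tells the two objects apart. For even $d$, they have the same index with respect to $T$ but different indices with respect to $T^*$. So the parity assumption in Theorem~\ref{thm.main} cannot be dropped.
\end{example}

\begin{thebibliography}{GKO}

\bibitem[BT]{BT} P.~A. Bergh and M.~Thaule, \emph{The axioms for $n$-angulated categories}, Algebr. Geom. Topol. \textbf{13} (2013), 2405--2428.

\bibitem[DK]{DK} R.~Dehy and B.~Keller, \emph{On the combinatorics of rigid objects in 2-Calabi-Yau categories}, Int. Math. Res. Not. IMRN (2008), Art. ID rnn029.

\bibitem[FZ]{FZ} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. \textbf{143} (2007), 112--164.

\bibitem[GKO]{GKO} C.~Geiss, B.~Keller and S.~Oppermann, \emph{$n$-angulated categories}, J. Reine Angew. Math. \textbf{675} (2013), 101--120.

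\bibitem[J]{J} P.~J{\o}rgensen, \emph{Tropical friezes and the index in higher homological algebra}, Math. Proc. Cambridge Philos. Soc. \textbf{171} (2021), 23--49.

\bibitem[LZ]{LZ} Z.~Lin and Y.~Zheng, \emph{Homotopy cartesian diagrams in $n$-angulated categories}, arXiv:1612.08903.

\bibitem[OT1]{OT1} S.~Oppermann and H.~Thomas, \emph{Higher-dimensional cluster combinatorics and representation theory}, J. Eur. Math. Soc. \textbf{14} (2012), 1679--1737.

\bibitem[OT2]{OT2} S.~Oppermann and H.~Thomas, \emph{Tropical coefficient dynamics for higher-dimensional cluster categories}, Ann. Represent. Theory \textbf{3} (2026), 1--25. Statement numbers refer to arXiv:2304.13762.

\bibitem[R]{R} J.~Reid, \emph{Tropical duality in $(d+2)$-angulated categories}, arXiv:1908.11600.

\end{thebibliography}

\end{document}
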